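\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ac{{\cal A}}
\def\Dc{{\cal D}}
\def\Fc{{\cal F}}
\def\Hc{{\cal H}}
\def\Pc{{\cal P}}
\def\eps{\varepsilon}
\def\ep{\hbox{ }\hfill$\Box$}

\begin{document}

\title{Impulse control with execution delay:\\
a short proof of the viscosity characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruder and Pham characterized the value functions of a finite horizon impulse control problem
with decision lag and execution delay as the unique viscosity solution of a PDE system. We give
a short proof of this result. Continuity is obtained by postponing orders, the equations by
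dynamic programming on a time grid, and uniqueness from one explicit weight which is at least
halved at each decision and each execution. We need neither measurable selection, nor the
Crandall--Ishii lemma, nor iterations on the domains. The statement in the original preprint
requires three corrections, as we show by examples. The only condition that we add on the data
is necessary for the conclusion.
\end{abstract}

\noindent{\bf Key words:} Impulse control, execution delay, viscosity solutions,
stochastic flows, inf-convolution.

\medskip
\noindent{\bf MSC Classification:} 93E20, 49L20, 49L25.

\tableofcontents

\section{Introduction}

This paper deals with a diffusion $X$ steered by orders $(\tau_i,\xi_i)$ whose dates are at
least $h$ apart. The order placed at $\tau_i$ takes effect at $\tau_i+mh$, when the current
position $x$ is replaced by $\Gamma(x,\xi_i)$. Up to $m$ orders may thus be pending. The
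quantity to be maximized is
\[
\E\Big[\int_0^T f(X_s)ds+g(X_T)+\sum_{\tau_i+mh\le T}c(X_{(\tau_i+mh)^-},\xi_i)\Big].
\]
The main theorem of Bruder and Pham \cite[Section 4]{bp07} says that the value functions
$v_0,\ldots,v_m$, indexed by the number of pending orders, are continuous and form the only
viscosity solution of a coupled system of linear equations and obstacle problems.

The case of one pending order goes back to Robin \cite{rob76}, and special dynamics on infinite
horizon are treated in \cite{os08}. The proof in \cite{bp07} starts from a dynamic programming
principle at stopping times, based on measurable selection. It continues with a sequence of
comparison principles, proved in five cases with the Crandall--Ishii lemma \cite{cil92}.
Boundary data and continuity are then obtained together by an induction on the domains, and
uniqueness by a second induction. Palczewski and Stettner \cite{ps10} study the control problem
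for Feller processes through optimal stopping of time-discontinuous functionals, without a PDE
characterization. Li and Yong \cite{ly20} obtain such a characterization, with a direct proof of
continuity, when there is a decision lag but no execution delay. The recent work \cite{bhs26} on
random delays again goes through measurable selection and a comparison principle.

Our contribution is a proof that uses only basic facts on stochastic differential equations.
It has three ingredients.
\begin{enumerate}
\item Along each Brownian path, the profit is a continuous function of the list of orders.
Postponing the orders to a grid then gives a single inequality, which contains the continuity of
the value functions, their boundary data, and the convergence of the problems on grids. Dynamic
programming is needed in discrete time only.
\item An arbitrary solution is compared with the value function itself. After a regularization,
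the latter serves as a test function. This removes the Crandall--Ishii lemma.
\item The weight \eqref{Phi} is at least halved when an order is placed and also when one is
executed. Both couplings in the system become contractions, so one maximum argument replaces
the inductions.
\end{enumerate}

The theorem is not true exactly as printed in \cite{bp07}: the value functions may jump when the
current date, or the date of a pending order, crosses $T-mh$, and uniqueness needs a terminal
condition (Remark \ref{remex}). We keep the equations and the standing assumptions of
\cite{bp07} and make the three corresponding corrections. For all data for which the continuity
asserted there is true, we recover the printed statement, with the terminal condition added. The
need for corrections is not our discovery. Discontinuity in time is the theme of \cite{ps10}.
The journal version \cite{bp09}, which we quote from memory, excludes orders after $T-mh$,
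imposes the terminal condition, and assumes \eqref{H} below. Our condition (C) follows from
\eqref{H}, and it is necessary.

Several of our devices are borrowed. Postponing impulses to prove continuity is done in
\cite{ly20}, following earlier work of Yong, and Proposition \ref{prodyn} has the same form as
the dynamic programming relations there. Time discretization is classical \cite{kry80} and is
used in \cite{ps10}. Proving uniqueness by comparison with the value function goes back to Lions
\cite{lio83}. Our regularization combines inf-convolution \cite{ll86} with Krylov's idea of
averaging translates that are all supersolutions \cite{kry00}. Strict supersolutions are a
standard tool, and the one in \cite[Section 6.3]{bp07} accounts for decisions, though not for
executions. We have not seen the weight \eqref{Phi} or condition (C) elsewhere.

Section 2 sets up the problem. Section 3 states the continuity and dynamic programming results,
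and Section 4 the characterization. All proofs are in Section 5.

\section{Problem formulation}

\subsection{The control problem}

Let $W$ be a Brownian motion with respect to a filtration $(\Fc_t)$ satisfying the usual
conditions. The standing assumptions are those of \cite{bp07}. The coefficients $b,\sigma$ are
Lipschitz on $\R^d$, and $E$ is a compact subset of a Euclidean space. The functions
$\Gamma,f,g,c$ are continuous and bounded in norm by $C(1+|x|)$. Finally $h>0$, $m\ge1$ is an
integer, and
\[
T_0:=T-mh\ge0 .
\]

Let $X^{t,x}$ solve $dX_s=b(X_s)ds+\sigma(X_s)dW_s$ with $X_t=x$, and set $X^x=X^{0,x}$. We
choose a version which is a.s.\ jointly continuous in $(t,s,x)$, $0\le t\le s\le T$, as we may by
\cite[Chapter II, Section 2]{kun84}. The flow after time $t$ is independent of $\Fc_t$.
Substituting for $(t,x)$ a stopping time and a point known at that time gives the solution
started there. All moments are finite, and for $s\le T$,
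\begin{equation}\label{sde}
\E\Big[\sup_{a\le s}|X^x_a-x|^4\Big]\le C(1+|x|^4)s^2,\qquad
\E|X^x_s-X^{x'}_s|^2\le C|x-x'|^2 .
\end{equation}
We write
$\Pc\varphi=\partial_t\varphi+b\cdot D_x\varphi+\frac12{\rm tr}(\sigma\sigma^\top D_x^2\varphi)$.

A control $\alpha=(\tau_i,\xi_i)_{i\ge1}$ consists of stopping times with
$\tau_{i+1}\ge\tau_i+h$ and of $\Fc_{\tau_i}$-measurable impulses $\xi_i\in E$. The controlled
process follows the flow, except that it jumps from $x$ to $\Gamma(x,\xi_i)$ at $\tau_i+mh$. An
order dated after $T_0$ is called {\it void}, since it is not executed by time $T$. Allowing
$\tau_i=\infty$ therefore changes nothing, and we do so.

\subsection{Value functions}

A state is a triple $z=(t,x,p)$, where $t\in[0,T]$, $x\in\R^d$, and $p=(t_i,e_i)_{1\le i\le k}$
lists the pending orders:
\[
e_i\in E,\qquad t_1\ge0,\qquad t_{i+1}\ge t_i+h,\qquad t_k\le t<t_1+mh .
\]
These states form the set $\Dc_k$, with $\Dc_0=[0,T]\times\R^d$. We regard a family
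$(w_k)_{0\le k\le m}$ as one function $w$ on the disjoint union $\Dc$ of the $\Dc_k$.

Let $\Ac_z$ be the set of controls which begin with $p$ and whose other orders, called
{\it new}, are dated $t$ or later. With $X$ the controlled process started from $x$ at $t$, put
\[
J(z,\alpha)=\E\Big[\int_t^Tf(X_s)ds+g(X_T)+\sum_{t<\tau_i+mh\le T}
c(X_{(\tau_i+mh)^-},\xi_i)\Big],\qquad v(z)=\sup_{\alpha\in\Ac_z}J(z,\alpha).
\]
Let $F(z)$ be the value of $J$ when no new order is placed. There are at most $T/h$ executions,
so the profit inside the expectation has $L^2$ norm at most $C(1+|x|)$, uniformly in
$(t,p,\alpha)$.

\medskip\noindent{\bf Domains.}
Set $\Dc_0^m=[0,T)\times\R^d$. For $k\ge1$, split $\Dc_k$ into $\Dc_k^m=\{t_1\le T_0\}$ and
$\Dc_k(m)=\{t_1>T_0\}$. The union $\Dc^m$ of the $\Dc_k^m$ is divided into
\[
\Dc^2=\{z\in\Dc^m:\ k=0\ \mbox{ or }\ t\ge t_k+h\},\qquad \Dc^1=\Dc^m\setminus\Dc^2 .
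\]
Note that $k<m$ on $\Dc^2$. Let $\partial\Dc$ be the set of points $(t_1+mh,x,p)$ with $k\ge1$
and $(t_k,x,p)\in\Dc_k^m$. Decisions and executions are the maps into $\Dc$ given by
\[
z^e=(t,x,p\cup(t,e))\quad(z\in\Dc^2,\ e\in E),\qquad
z^-=\big(t,\Gamma(x,e_1),(t_i,e_i)_{2\le i\le k}\big)\quad(z\in\partial\Dc).
\]
We put $\Hc w(z)=\sup_{e\in E}w(z^e)$. We extend $J$ and $v$ to $\partial\Dc$ by executing the
first order at once. The definitions give directly
\begin{gather}
v\ge\Hc v\ \mbox{ on }\Dc^2,\qquad v(z)=c(x,e_1)+v(z^-)\ \mbox{ on }\partial\Dc,\label{easy1}\\
v=F\ \mbox{ on }\{t>T_0\},\qquad v(z^e)=v(z)\ \mbox{ on }\Dc^2\cap\{t>T_0\}.\label{easy2}
\end{gather}

\noindent{\bf Cells.}
A {\it cell} is the set of points of $\Dc\cup\partial\Dc$ with a given number of pending orders,
of which a given number are void. {\it Limits, neighbourhoods and semicontinuous envelopes are
taken within a cell.} In other words, we separate $t_i\le T_0$ from $t_i>T_0$ for every $i$,
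whereas \cite{bp07} does so for $i=1$. In a cell, $p$ ranges over a locally compact set, and $t$
over $[t_k,(t_1+mh)\wedge T]$ (over $[0,T]$ if $k=0$). Hence cells are locally compact. The set
$\Dc^m$ is open, and $\Dc^2$ is closed in $\Dc^m$.

\medskip\noindent{\bf The last useful date.}
We shall use the following condition on the data:
\[
\mbox{(C)}\qquad F(z^e)\le F(z)\quad\mbox{for all $e\in E$ and all $z\in\Dc^2$ with $t=T_0$.}
\]
An order dated $T_0$ adds $c(X_{T^-},e)+g(\Gamma(X_{T^-},e))-g(X_{T^-})$ to the profit, and (C)
says that the mean of this quantity is nonpositive. In particular (C) holds if
\begin{equation}\label{H}
c(x,e)+g(\Gamma(x,e))\le g(x),\qquad (x,e)\in\R^d\times E .
\end{equation}

\section{Dynamic programming}

A {\it grid} is a set $G=\theta+\frac hn\mathbb Z$, with $\theta\in\R$ and $n\ge1$ an integer.
Let $v^G\le v$ be the value function when new orders may be placed only at dates in
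$G\cap[0,T_0]$.

\begin{Proposition}\label{procont} (Continuity)
Assume {\rm(C)}. Then $v$ is uniformly continuous on bounded subsets of each cell, and $v^G\to v$
uniformly on bounded sets as the mesh $h/n$ tends to zero.
\end{Proposition}

Put $Z^z_s=(t+s,X^x_s,p)$. The set where a useful order is allowed, and the action set, are
\[
B=\{z\in\Dc^2:\ t\le T_0\},\qquad A=\{z\in B:\ v(z)=\Hc v(z)\}.
\]

\begin{Proposition}\label{prodyn} (Local dynamic programming)
Assume {\rm(C)} and let $z_0\in\Dc^m$. As $s\downarrow0$, uniformly for $z$ in a neighbourhood of
$z_0$,
\begin{equation}\label{dyn}
\E[v(Z^z_s)]\le v(z)-sf(x)+o(s).
\end{equation}
If $z_0\notin A$, this holds with equality.
\end{Proposition}

\section{PDE system viscosity characterization}

In our notation, the system of \cite{bp07} is
\begin{align}
-\Pc w-f&=0\quad\mbox{on }\Dc^1,\label{Q1}\\
\min\{-\Pc w-f,\ w-\Hc w\}&=0\quad\mbox{on }\Dc^2.\label{Q2}
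\end{align}
Let $w$ be a function on $\Dc$ with linear growth, that is, $|w(z)|\le C(1+|x|)$. Its upper and
lower semicontinuous envelopes $\overline w$ and $\underline w$ are defined on
$\Dc\cup\partial\Dc$.

\begin{Definition}
The function $w$ is a viscosity solution of \eqref{Q1}--\eqref{Q2} if the following holds for
$i=1,2$, every $z\in\Dc^i$ and every $C^2$ function $\varphi$, extrema being relative to $\Dc^i$.

\noindent(i) If $\overline w-\varphi$ has a local maximum at $z$, then either
$\Pc\varphi(z)+f(x)\ge0$, or $i=2$ and $\overline w(z)\le\Hc\overline w(z)$.

\noindent(ii) If $\underline w-\varphi$ has a local minimum at $z$, then
$\Pc\varphi(z)+f(x)\le0$, and in addition $\underline w(z)\ge\Hc\underline w(z)$ when $i=2$.
\end{Definition}

The interface condition and the boundary data are
\begin{align}
\underline w(z)&\ge\Hc\underline w(z), && z\in\Dc^2,\ k\ge1,\ t=t_k+h,\label{inter}\\
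\lim_{\Dc\ni z'\to z}w(z')&=c(x,e_1)+w(z^-), && z\in\partial\Dc,\label{bd1}\\
w(z)&=\E\Big[\int_t^Tf(X^{t,x}_s)ds+g(X^{t,x}_T)\Big], && z\in\Dc_k(m),\ k\ge1,\label{bd2}\\
\lim_{z'\to(T,x)}w_0(z')&=w_0(T,x)=g(x), && x\in\R^d.\label{bd3}
\end{align}

\begin{Proposition}\label{provisco} (Viscosity property and boundary data)
Under {\rm(C)}, $v$ is a viscosity solution of \eqref{Q1}--\eqref{Q2} and satisfies
\eqref{inter}--\eqref{bd3}.
\end{Proposition}

The next result lets us use $v$ as a test function.

\begin{Proposition}\label{prosmooth} (Smooth approximations)
Assume {\rm(C)} and let $z_0\in\Dc^m$. There are a compact neighbourhood $K\subset\Dc^m$ of $z_0$
and smooth functions $\varphi_\eps$ such that, uniformly on $K$ as $\eps\to0$,
\[
\varphi_\eps\to v\qquad\mbox{and}\qquad \Pc\varphi_\eps+f\le o(1).
\]
If $z_0\notin A$, there is also such a family with $\Pc\varphi_\eps+f\ge-o(1)$ in place of the
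last inequality.
\end{Proposition}

\begin{Theorem}\label{thmmain}
(i) Assume {\rm(C)}. The family $v=(v_k)_{0\le k\le m}$ is the unique viscosity solution of
\eqref{Q1}--\eqref{Q2} with linear growth and boundary data \eqref{bd1}--\eqref{bd3}. It
satisfies \eqref{inter} and is continuous on each cell.

\noindent(ii) Conversely, if $v$ is continuous on each cell, then {\rm(C)} holds.

\noindent(iii) Suppose that each $v_k$ is continuous on $\Dc^m_k$ in the ordinary sense. Then
{\rm(C)} holds, and (i) is also true with limits and envelopes taken in the whole of $\Dc_k^m$,
as in \cite{bp07}.
\end{Theorem}

\begin{Remark}\label{remex}{\rm
Part (i) differs from the statement in \cite{bp07} by condition (C), the cells, and \eqref{bd3}.
None of these can be dropped. Take $b=\sigma=f=g=0$, $\Gamma(x,e)=x$, and $c$ constant.

\noindent{\bf 1.} Let $c=1$. Then $v_0(T_0,x)=1$, while $v_0(t,x)=0$ for $t>T_0$. So $v_0$ is
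discontinuous on $\Dc_0^m$.

\noindent{\bf 2.} Let $c=-1$, $m=2$ and $T=3h$, so that (C) holds. At $t=3h/2$ and $t_1=0$, the
function $v_2$ equals $-2$ if $t_2=h$ and $-1$ if $t_2>h$. So $v_2$ is discontinuous on
$\Dc_2^m$ in the ordinary sense.

\noindent{\bf 3.} Let $c=0$ and $m=1$, so that $v=0$. The function equal to $1$ on
$\Dc_0\cup\Dc_1^m$ and to $0$ on $\Dc_1(m)$ also satisfies \eqref{Q1}--\eqref{bd2}. So
\eqref{bd3}, which the uniqueness proof in \cite{bp07} uses, has to be imposed.

\noindent On the other hand, uniqueness in (i) holds without assuming \eqref{inter}.}
\end{Remark}

\section{Proofs of main results}

\subsection{Continuity}\label{seccont}

{\bf Proof of Proposition \ref{procont}.}
Let $q=(s_i,e_i)_{1\le i\le j}$ be a deterministic list of orders, with dates in $[0,T_0]$ at
least $h$ apart and $s_1+mh\ge t$. Put $\theta_0=t$, $\theta_i=s_i+mh$, $\theta_{j+1}=T$, and
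\[
y_0=x,\qquad x_{i+1}=X^{\theta_i,y_i}_{\theta_{i+1}},\qquad y_i=\Gamma(x_i,e_i).
\]
The profit produced by this list is
\[
\Pi(t,x,q)=\sum_{i=0}^j\int_{\theta_i}^{\theta_{i+1}}f(X_s^{\theta_i,y_i})ds
+\sum_{i=1}^jc(x_i,e_i)+g(x_{j+1}).
\]
Thus $J(z,\alpha)=\E[\Pi(t,x,q_\alpha)]$, where $q_\alpha$ lists the non-void orders of $\alpha$.

Fix $R$ and consider only points with $|x|\le R$. The triples $(t,x,q)$ form finitely many
compact sets, one for each $j$, on which $\Pi$ is a.s.\ continuous. Let $\Delta(\eps)$ be its
random modulus of continuity for the maximum norm. Suppose that, a.s., $q_\alpha$ and
$q_{\alpha'}$ have the same length and $(t,x,q_\alpha)$, $(t',x',q_{\alpha'})$ are within $\eps$
of each other. The $L^2$ bound on profits and the Cauchy--Schwarz inequality give
\begin{equation}\label{stab}
|J(z,\alpha)-J(z',\alpha')|\le\varpi(\eps):=\inf_{\eta>0}
\big\{\eta+C_R\,\P[\Delta(\eps)>\eta]^{1/2}\big\},
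\end{equation}
and $\varpi(\eps)\to0$ as $\eps\to0$.

Let $z,z'$ lie in the same cell with $|z-z'|\le\delta$, and let $G$ be a grid with
$\eps:=\delta+h/n<h$. Take $\alpha\in\Ac_z$ and discard its void new orders. We modify it three
times.
\begin{itemize}
\item If a new order is dated in $(T_0-\eps,T_0]$, it is the last one. Postpone it to $T_0$. By
\eqref{stab}, this costs at most $\varpi(\eps)$.
\item Cancel that order. On the event that it exists, which belongs to $\Fc_{T_0}$, let $\xi$ be
its impulse and $y\in\Dc^2$ the state in which it is placed. The conditional mean of the profit
after $T_0$ changes from $F(y^\xi)$ to $F(y)$. By (C), this costs nothing.
\item The remaining new orders have dates $\tau\le T_0-\eps$. Postpone each to the first point of
$G\cap[\tau+\delta,\infty)$, which is at most $\tau+\eps\le T_0$, and start from $z'$ instead of
$z$. The new dates are stopping times, and they stay $h$ apart because $G+h=G$. They are at least
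$t+\delta\ge t'$ and, if $k\ge1$, at least $t_k+h+\delta\ge t'_k+h$. We obtain a grid control in
$\Ac_{z'}$. By \eqref{stab}, this costs at most $\varpi(\eps)$.
\end{itemize}
Taking the supremum over $\alpha$, we get
\[
v(z')\ \ge\ v^G(z')\ \ge\ v(z)-2\varpi(\delta+h/n).
\]
Uniform continuity follows by choosing $h/n\le\delta$ and exchanging $z$ and $z'$. The
convergence of $v^G$ follows by choosing $z'=z$ and $\delta=0$. \ep

\subsection{Dynamic programming relation}\label{secdyn}

{\bf Proof of Proposition \ref{prodyn}.}
{\bf 1.} Fix a grid $G$. For $z\in\Dc$ with $t<T$, let $t^+$ be the first point of $G\cup\{T\}$
strictly after $t$. Let $Qu(z)$ be the mean of the profit earned on $(t,t^+]$ plus the value of
$u$ at the state reached at $t^+$, when no new order is placed. We claim that $v^G$ is the
function $u$ defined by $u=g$ at $t=T$ and by the finite backward recursion
\[
u(z)=\begin{cases}\max\{Qu(z),\ \sup_{e\in E}Qu(z^e)\}&\mbox{if $z\in B$ and $t\in G$,}\\
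Qu(z)&\mbox{otherwise.}\end{cases}
\]
Indeed, each step preserves linear growth, and continuity in $(x,e_1,\ldots,e_k)$ for fixed
dates. From a given initial state only finitely many lists of dates occur, so all the variables
below are measurable. Under any grid control, consider the profit earned so far plus the value of
$u$ at the current state, before the decision. By the Markov property of the flow, this is a
supermartingale along $t,t^+,\ldots,T$. Hence $v^G\le u$. Conversely, fix $\eta>0$ and a dense
sequence $(e^i)$ in $E$. At each date, choose the first permitted action in the list (wait,
$e^1,e^2,\ldots$) which attains the maximum up to $\eta$. This grid control loses at most $\eta$
per step, so $v^G\ge u$.

Since $z^e\notin B$, we have $Qv^G(z^e)=v^G(z^e)$. Therefore
\begin{equation}\label{bell}
v^G\ge Qv^G,\quad\mbox{with equality except at points of $B$ where }v^G=\Hc v^G.
\end{equation}

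\noindent{\bf 2.} Let $K_r$ be the closed ball of radius $r$ around $z_0$ in its cell. Choose $r$
so that $K_{3r}$ is a compact subset of $\Dc^m$. Let $z\in K_r$ and $0<s\le r$, so that no
execution occurs in $(t,t+s]$. With $M_s=\sup_{a\le s}|X^x_a-x|$, \eqref{sde} gives
\begin{equation}\label{exit}
\E[(1+M_s)1_{M_s>r}]\le Cs^2 .
\end{equation}
Take a grid containing $t+s$, and observe the process
\[
Y_a=\int_0^af(X^x_{a'})da'+v^G(Z^z_a)
\]
at $a=0$ and at those $a\in(0,s]$ for which $t+a\in G$. It is a supermartingale by \eqref{bell},
so $\E[Y_s]\le v^G(z)$.

Suppose that $z_0\notin A$. The set $B$ is closed in $\Dc^m$, and $v-\Hc v$ is continuous on $B$,
since an order placed there is not void. We can thus choose $r$ so that $v-\Hc v$ is bounded
below by a positive constant on $K_{3r}\cap B$. By Proposition \ref{procont} and \eqref{bell},
$v^G=Qv^G$ on $K_{3r}$ for all fine grids. Let $\vartheta$ be the first observation time at which
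$|X^x_a-x|>r$, or $s$ if there is none. Then $\E[Y_\vartheta]=v^G(z)$. Since $Y_\vartheta=Y_s$ on
$\{M_s\le r\}$, linear growth and \eqref{exit} give $|\E[Y_s]-v^G(z)|\le Cs^2$, with $C$
independent of $z$, $s$ and $G$.

In both cases, let the mesh tend to zero and use dominated convergence. The result follows because
$\E\int_0^sf(X_a^x)da=sf(x)+o(s)$, uniformly on $K_r$. \ep

\subsection{Viscosity properties and boundary data}

{\bf Proof of Proposition \ref{provisco}.}
By continuity, $\overline v=\underline v=v$ on $\Dc\cup\partial\Dc$. So
\eqref{inter}--\eqref{bd3} follow from \eqref{easy1}--\eqref{easy2}, as does $v\ge\Hc v$ on
$\Dc^2$.

Let $v-\varphi$ have a local extremum at $z$ relative to $\Dc^i$. We may assume that $\varphi$
vanishes for large $|x|$. For small $s$ we have $Z_s^z\in\Dc^i$. At a minimum, It\^o's formula
and \eqref{exit}, with $r$ small, give
\[
\E[v(Z_s^z)]-v(z)\ \ge\ \E[\varphi(Z^z_s)]-\varphi(z)-Cs^2\ =\ s\Pc\varphi(z)+o(s).
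\]
Then $\Pc\varphi(z)+f(x)\le0$ by \eqref{dyn}. At a maximum $z\notin A$, the reverse estimate and
the equality in \eqref{dyn} give $\Pc\varphi(z)+f(x)\ge0$. At a maximum $z\in A$, we have
$v(z)=\Hc v(z)$. \ep

\subsection{Smooth approximations}

{\bf Proof of Proposition \ref{prosmooth}.}
We use only the continuity of $v$, its linear growth, and \eqref{dyn}. The second assertion then
follows by applying the same argument to $(-v,-f)$.

Let $S\subset\R^N$ be the cell of $z_0$. Choose $r$ so that $K_{2r}$ is a compact subset of
$\Dc^m$ on which \eqref{dyn} holds uniformly, and put $K=K_r$. Let $\rho_\eps$ be a smooth
probability density on $\R^N$ supported in $\{|\zeta|\le\eps\}$. Define on $\R^N$
\[
v_\eps(y)=\inf_{z'\in S}\Big\{v(z')+\frac{|y-z'|^2}{\eps}\Big\},\qquad
\varphi_\eps(z)=\int v_\eps(z+\zeta)\rho_\eps(\zeta)d\zeta .
\]
The function $v_\eps$ is upper semicontinuous with at most quadratic growth. So $\varphi_\eps$ is
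smooth, and it and its derivatives have at most quadratic growth.

Let $y=z+\zeta$ with $z\in K$ and $|\zeta|\le\eps$. All estimates below are uniform in
$(z,\zeta)$. A point $z'$ which does at least as well as $z$ in the infimum satisfies
\begin{equation}\label{near}
|y-z'|^2/\eps\le v(z)-v(z')+\eps .
\end{equation}
By linear growth, $|y-z'|\le C\sqrt\eps$. For small $\eps$, the infimum is thus attained at some
$z'=(t',x',p')\in K_{2r}$. By uniform continuity of $v$ on $K_{2r}$, the right side of
\eqref{near} tends to zero. Hence $|y-z'|^2/\eps\to0$ and $v_\eps(y)\to v(z)$. In particular
$\varphi_\eps\to v$ uniformly on $K$.

Now start the diffusion from $z$ and from $z'$ with the same Brownian motion. We have
\[
Z_s^z+\zeta-Z_s^{z'}=y-z'+(0,U_s,0),\qquad U_s=(X^x_s-x)-(X^{x'}_s-x').
\]
The Lipschitz property and \eqref{sde} give $|\E U_s|\le Cs|x-x'|$ and $\E|U_s|^2\le Cs|x-x'|^2$.
As $|x-x'|\le|y-z'|+\eps$, it follows that
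\[
\E|Z_s^z+\zeta-Z_s^{z'}|^2\le|y-z'|^2+Cs\big(|y-z'|^2+\eps^2\big).
\]
For small $s$, the point $Z_s^{z'}$ lies in $S$, so it competes in the infimum defining
$v_\eps(Z^z_s+\zeta)$. With \eqref{dyn} at $z'$, we obtain
\begin{align*}
\E[v_\eps(Z_s^z+\zeta)]
&\le v(z')-sf(x')+o(s)+\frac{|y-z'|^2}{\eps}+Cs\Big(\frac{|y-z'|^2}{\eps}+\eps\Big)\\
&\le v_\eps(z+\zeta)-sf(x)+s\eta_\eps+o(s),
\end{align*}
where $\eta_\eps\to0$ does not depend on $(z,\zeta,s)$. Integrate the resulting inequality, in
which $z'$ no longer appears, against $\rho_\eps$. Divide by $s$ and let $s\downarrow0$. By
It\^o's formula, $\Pc\varphi_\eps+f\le\eta_\eps$ on $K$. \ep

\subsection{Proof of Theorem \ref{thmmain}}

{\bf Part (i).} By Propositions \ref{procont} and \ref{provisco}, only uniqueness remains.

\medskip\noindent{\bf Step 1: the weight.}
Choose $L\ge1$ with $1+|\Gamma(x,e)|^2\le L(1+|x|^2)$, define $\mu$ by $\exp(\mu mh/2)=2L$, and set
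\begin{equation}\label{Phi}
\Phi(z)=(1+|x|^2)\exp\Big(-\lambda t+\mu\sum_{i=1}^k\Big(t-t_i-\frac{mh}2\Big)\Big).
\end{equation}
A decision adds to the sum a term equal to $-mh/2$. An execution removes a term equal to $mh/2$.
In both cases the exponential is divided by $2L$, so
\begin{equation}\label{half}
\Phi(z^e)\le\tfrac12\Phi(z)\ \mbox{ on }\Dc^2,\qquad
\Phi(z^-)\le\tfrac12\Phi(z)\ \mbox{ on }\partial\Dc .
\end{equation}
Since $b$ and $\sigma$ have linear growth, $\Pc\Phi\le(-\lambda+m\mu+C)\Phi$. We fix $\lambda$ so
that $\Pc\Phi<0$. Note that $\Phi$ is bounded below by a positive multiple of $1+|x|^2$.

\medskip\noindent{\bf Step 2: an interior maximum.}
Let $w$ be a viscosity solution with linear growth which satisfies \eqref{bd1}--\eqref{bd3}. Let
$u$ be either $\overline w-v$ or $v-\underline w$. It is upper semicontinuous on
$\Dc\cup\partial\Dc$ with linear growth, and it suffices to prove $u\le0$ in both cases. Suppose
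that the finite number $\kappa=\sup u/\Phi$ is positive, the supremum being over all cells. Then
\[
O=\{u>\tfrac\kappa2\Phi\}
\]
is nonempty and bounded. On $\Dc\setminus\Dc^m$ we have $u=0$, by \eqref{bd2}--\eqref{bd3}. On
$\partial\Dc$, \eqref{bd1} and \eqref{half} give
\[
u(z)=\pm(w-v)(z^-)\le u(z^-)\le\kappa\Phi(z^-)\le\tfrac\kappa2\Phi(z).
\]
Hence $O\subset\Dc^m$.

Pick $(t^*,x^*,p^*)\in O$ and consider $u-\frac\kappa2\Phi-\ell|p-p^*|^2$ on the cell of this
point (the last term is absent if $k=0$). For $\ell$ large, this function is positive only for
bounded $x$ and for $p$ in a compact neighbourhood of $p^*$. So it attains a positive maximum, at
some $z_0\in O$. Put
\[
\psi(z)=\tfrac\kappa2\Phi(z)+\ell|p-p^*|^2+|z-z_0|^4 .
\]
Then $u-\psi$ has a strict maximum at $z_0$, and
\begin{equation}\label{neg}
\Pc\psi(z_0)=\tfrac\kappa2\Pc\Phi(z_0)<0 .
\end{equation}

\noindent{\bf Step 3: the case $u=\overline w-v$.}
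Take the first family of Proposition \ref{prosmooth}, and let $z_\eps$ maximize
$\overline w-\varphi_\eps-\psi$ on $K$. Since $\varphi_\eps\to v$ uniformly and the maximum at
$z_0$ is strict, $z_\eps\to z_0$ and $u(z_\eps)\to u(z_0)$. For small $\eps$, $z_\eps$ is thus a
local maximum and lies in $O$. But a point $z\in\Dc^2$ with
$\overline w(z)\le\Hc\overline w(z)$ cannot lie in $O$, because $v\ge\Hc v$ and \eqref{half} give
\[
u(z)\le\Hc\overline w(z)-\Hc v(z)\le\sup_{e\in E}u(z^e)\le\tfrac\kappa2\Phi(z).
\]
The subsolution property therefore gives $\Pc(\varphi_\eps+\psi)+f\ge0$ at $z_\eps$. Letting
$\eps\to0$, we get $\Pc\psi(z_0)\ge0$, which contradicts \eqref{neg}.

\medskip\noindent{\bf Step 4: the case $u=v-\underline w$.}
We first show that $z_0\notin A$. Otherwise $v(z_0)=v(z_0^e)$ for some $e\in E$. Let $z_n$
minimize $\underline w+n|z-z_0|^2$ on a compact neighbourhood of $z_0$ in $\Dc^2$. Then
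$z_n\to z_0$, and for large $n$ the supersolution property and \eqref{half} give
\[
\underline w(z_0)\ge\underline w(z_n)\ge\underline w(z_n^e)\ge v(z_n^e)-\tfrac\kappa2\Phi(z_n).
\]
Moreover $v(z_n^e)\to v(z_0)$. Indeed, along indices with $z_n\in B$, the point $z_n^e$ tends to
$z_0^e$ within a cell, and for the other indices $v(z_n^e)=v(z_n)$ by \eqref{easy2}. Hence
$u(z_0)\le\frac\kappa2\Phi(z_0)$, contrary to $z_0\in O$.

We may thus take the second family of Proposition \ref{prosmooth}. Let $z_\eps$ minimize
$\underline w-\varphi_\eps+\psi$ on $K$. As before $z_\eps\to z_0$, and the supersolution property
gives $\Pc(\varphi_\eps-\psi)+f\le0$ at $z_\eps$. In the limit $\Pc\psi(z_0)\ge0$, which again
contradicts \eqref{neg}.

We have shown that $\overline w\le v\le\underline w$, that is, $w=v$.

\medskip\noindent{\bf Part (ii).}
Let $z=(T_0,x,p)\in\Dc^2$. The function $F$ is continuous on cells by \eqref{stab}, which does not
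use (C). If $v$ is continuous in $t$ at $z$, then \eqref{easy2} gives, for all $e\in E$,
\[
F(z^e)\le v(z)=\lim_{t\downarrow T_0}v(t,x,p)=\lim_{t\downarrow T_0}F(t,x,p)=F(z).
\]

\noindent{\bf Part (iii).}
Condition (C) holds by the argument just given. Join two points of $\Dc_k^m$ by first changing
the impulses, which does not change the cell, and then moving the other coordinates along a
segment. This segment stays in $\Dc_k^m$, and it splits into at most $k+1$ pieces, each with its
interior in one cell. By Proposition \ref{procont} and the assumed continuity, $v_k$ is therefore
uniformly continuous on bounded subsets of $\Dc_k^m$. So it has ordinary limits at the points of
$\partial\Dc$, and these agree with the limits within cells. Thus $v$ stays continuous when, for
each $k$, the cells that meet $\Dc_k^m$ are merged into one. In a merged cell $p$ still ranges
over a locally compact set, and all the arguments from Section \ref{secdyn} to the end of Part (i)
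apply without change. \ep

\begin{thebibliography}{99}

\bibitem{bhs26} Bergault P., Hafsi Y. and L. S\'anchez-Betancourt (2026): ``Trading in CEXs and
DEXs with priority fees and stochastic delays'', arXiv:2602.10798.

\bibitem{bp07} Bruder B. and H. Pham (2007): ``Impulse control problem on finite horizon with
execution delay'', arXiv:math/0703769.

\bibitem{bp09} Bruder B. and H. Pham (2009): same title, {\it Stochastic Process. Appl.},
{\bf 119}, 1436--1469.

\bibitem{cil92} Crandall M., Ishii H. and P.-L. Lions (1992): ``User's guide to viscosity
solutions of second order partial differential equations'', {\it Bull. Amer. Math. Soc.},
{\bf 27}, 1--67.

\bibitem{kry80} Krylov N. (1980): {\it Controlled Diffusion Processes}, Springer.

\bibitem{kry00} Krylov N. (2000): ``On the rate of convergence of finite-difference approximations
for Bellman's equations with variable coefficients'', {\it Probab. Theory Related Fields},
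{\bf 117}, 1--16.

\bibitem{kun84} Kunita H. (1984): ``Stochastic differential equations and stochastic flows of
diffeomorphisms'', {\it \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XII}, Lecture Notes in
Math. {\bf 1097}, Springer.

\bibitem{ll86} Lasry J.-M. and P.-L. Lions (1986): ``A remark on regularization in Hilbert
spaces'', {\it Israel J. Math.}, {\bf 55}, 257--266.

\bibitem{ly20} Li C. and J. Yong (2020): ``A finite horizon optimal stochastic impulse control
problem with a decision lag'', arXiv:2005.04555.

\bibitem{lio83} Lions P.-L. (1983): ``Optimal control of diffusion processes and
Hamilton--Jacobi--Bellman equations, Part 2: viscosity solutions and uniqueness'',
{\it Comm. Partial Differential Equations}, {\bf 8}, 1229--1276.

\bibitem{os08} {\O}ksendal B. and A. Sulem (2008): ``Optimal stochastic impulse control with
delayed reaction'', {\it Appl. Math. Optim.}, {\bf 58}, 243--255.

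\bibitem{ps10} Palczewski J. and {\L}. Stettner (2010): ``Finite horizon optimal stopping of
time-discontinuous functionals with applications to impulse control with delay'',
{\it SIAM J. Control Optim.}, {\bf 48}, 4874--4909.

\bibitem{rob76} Robin M. (1976): ``Contr\^ole impulsionnel avec retard pour des processus de
Markov'', {\it Ann. Sci. Univ. Clermont}, {\bf 61}, 115--128.

\end{thebibliography}

\end{document}
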